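\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\begin{document}

\title{\Large Identifying Codes of Density $3/(7r)$ in the Triangular Grid\\ and a Matching Bound for Codes with a Short Period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $r$-identifying code locates every vertex of a graph by the set of codewords within distance $r$ of it.
In the triangular grid, the published bounds on the minimum density date from 2001, and they are asymptotic to $\frac{1}{3r}$ and $\frac{1}{2r}$.
We construct codes of density $\frac{3}{7r}+O(r^{-2})$ for all large $r$.
We also use a discharging argument to show that a code with period $k\le \frac23(2r+1)$ along a grid line has density at least $1/(2r+1+k/2)$, and we attain this bound up to a factor $1+O(1/k)$ whenever $k$ is a proper divisor of $2r+1$ with $k>1$.
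In particular, for $r\equiv 1\pmod 3$ the constant $\frac37$ is optimal among codes with period at most $(2r+1)/3$.
The optimal constant for unrestricted codes remains open.
\end{abstract}

\section{Introduction}

Density problems in grids are usually attacked from two sides: a periodic pattern gives an upper bound, and a discharging argument gives a lower bound.
Both sides have been automated.
Stolee~\cite{stolee} found discharging rules by linear programming, and Salo and T\"orm\"a~\cite{salo} found periodic patterns with automata.
These methods treat one radius at a time, and their cost grows quickly with the radius.
Stolee lists larger radii among the problems left for future work.
We study all large radii at once in the triangular grid.

Let $B_r(v)$ be the set of vertices within distance $r$ of a vertex $v$.
A set $C$ of vertices, whose elements are called \emph{codewords}, is an \emph{$r$-identifying code} if the sets $B_r(v)\cap C$ are nonempty and pairwise distinct.
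Karpovsky, Chakrabarty, and Levitin~\cite{kcl} introduced these codes to locate a faulty node in a network.
The \emph{density} of $C$ is
\[
\delta(C)=\limsup_{L\to\infty}\frac{|C\cap B_L(v_0)|}{|B_L(v_0)|},
\]
where $v_0$ is a fixed vertex.

In each of the standard grids the minimum density has order $1/r$.
It equals $\frac1{4r}$ in the king grid for $r\geq 2$~\cite{king}, but the leading constant is unknown in the square, hexagonal, and triangular grids; see the survey~\cite{survey}.
For the triangular grid, Charon, Honkala, Hudry, and Lobstein~\cite{chhl} proved the lower bound $\frac{2}{6r+3}$.
They constructed codes of density $\frac1{2r+4}$ when $4$ divides $r$, and $\frac1{2r+2}$ otherwise.
Computer searches gave better codes for a few small radii~\cite{chl}, but we know of no published improvement for large $r$.
Table~\ref{tab:bounds} lists the leading constants.

\begin{table}[ht]
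\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Grid & Lower bound & Upper bound\\
\hline
Square \cite{chhl,hl} & $3/8$ & $2/5$\\
Hexagonal \cite{chhl,stanton} & $2/5$ & $5/6$\\
Triangular \cite{chhl} & $1/3$ & $1/2$\\
\hline
\textbf{Triangular, this paper} & & $\mathbf{3/7}$\\
\textbf{Triangular, period at most $(2r+1)/3$, $r\equiv1 \pmod 3$} & $\mathbf{3/7}$ & $\mathbf{3/7}$\\
\hline
\end{tabular}
\caption{\label{tab:bounds}Asymptotic bounds on $r$ times the minimum density of an $r$-identifying code.}
\end{table}

\begin{theorem}\label{thm:main}
For every $r\ge3$, the triangular grid has an $r$-identifying code of density at most
\[
\frac{6(r+10)}{(2r+1)(7r+1)}=\frac{3}{7r}+O\!\left(\frac1{r^2}\right).
\]
\end{theorem}

This is smaller than $\frac1{2r+4}$ for all $r\ge70$.
Our second theorem explains where the constant comes from.
A code has \emph{period $k$} if it is invariant under a translation by $k$ steps along a grid line.
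No periodicity is assumed in any other direction.

\begin{theorem}\label{thm:period}
Let $r\ge1$ and $N=2r+1$.
\begin{enumerate}
\item[(a)] If $k\le 2N/3$, then every $r$-identifying code with period $k$ in the triangular grid has density at least
$\dfrac{1}{N+k/2}$.
\item[(b)] If $k$ divides $N$ and $1<k<N$, then some $r$-identifying code with period $k$ has density less than
$\dfrac{1+11/k}{N+k/2-1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:class}
For $r\equiv1\pmod3$, the minimum density of an $r$-identifying code with period at most $(2r+1)/3$ is $\frac{3}{7r}+O(r^{-2})$.
For arbitrary $r\to\infty$, codes with period $o(r)$ have density at least $(1-o(1))\frac1{2r}$.
\end{corollary}

The corollary is immediate from Theorem~\ref{thm:period}.
Its second statement shows that a code cannot improve on the constant $\frac12$ unless all of its periods along grid lines have length of order $r$ or more.

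The idea of the construction is geometric.
A ball is a hexagon, and its sides run in three directions.
Density $\frac1{2r}$ supplies just enough sides to draw every line in all three directions, but two directions suffice to tell nearby vertices apart.
We arrange that about $\frac37$ of the rows see no horizontal sides and are identified by the two slanted directions.
The other rows are separated from one another by horizontal sides.
In those rows both slanted families of lines may have gaps, provided that two gaps never cross.

Counting the edges cut by the boundary of a ball is the method behind the lower bounds in~\cite{chhl,hl}.
The closest precedent for our construction is the code of Honkala and Lobstein~\cite{hl} in the square grid, which also saves codewords by leaving gaps in the boundary lines.
Stanton's code in the hexagonal grid~\cite{stanton} also places its codewords on selected rows.

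We do not determine the optimal constant for unrestricted codes, and we do not improve the general lower bound.
Nor do we address the case $r=1$ of the hexagonal grid studied in~\cite{stolee,salo}.

Section~\ref{sec:rows} sets up coordinates and gives four criteria for separating two vertices.
Section~\ref{sec:charge} contains the discharging argument for Theorem~\ref{thm:period}(a).
Section~\ref{sec:code} builds the codes for Theorems~\ref{thm:main} and~\ref{thm:period}(b), and Section~\ref{sec:variations} extends the upper bound to related types of codes.

\section{Rows, Balls, and Separation}\label{sec:rows}

Throughout, $N=2r+1$.
The vertex set of the triangular grid is $\Z^2$, and two vertices are adjacent when they differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$.
The \emph{level} of $v=(x,y)$ is $\ell(v)=x+y$, and its \emph{position} is $z(v)=x-y$.
These two integers have the same parity and determine $v$.
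\emph{Row} $j$ consists of the vertices of level $j$.
It is a path, along which $x$ increases in steps of $1$ and $z$ in steps of $2$.
After a rotation of the grid, a code with period $k$ is invariant under translation by $(k,-k)$.

The distance between two vertices is the largest of the absolute differences of their coordinates $x$, $y$, and $\ell$.
We say that $c$ \emph{covers} $v$ if $v\in B_r(c)$.
Writing $t=|\ell(v)-\ell(c)|$, we have
\begin{equation}\label{eq:ball}
c\text{ covers }v\quad\Longleftrightarrow\quad t\le r\ \text{ and }\ |z(v)-z(c)|\le 2r-t .
\end{equation}
Thus, if a ball meets a row, then it meets it in an interval of at least $r+1$ vertices.
A codeword \emph{separates} two vertices if it covers exactly one of them.

Fix a set $C$ of codewords.
A row is \emph{active} if any $r+1$ consecutive vertices of the row include a codeword.
So a vertex within $r$ levels of an active row is covered by a codeword of that row.
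Two distinct vertices are \emph{close} if their $x$-coordinates differ by at most $r$ and so do their $y$-coordinates.

\begin{lemma}\label{lem:far}
Suppose that any $r+1$ consecutive rows include an active row.
Then every vertex is covered, and any two distinct vertices that are not close are separated.
\end{lemma}

\begin{proof}
Given $v$, take an active row $j$ with $\ell(v)-r\le j\le\ell(v)$.
It contains a codeword $c$ with $x(v)-r\le x(c)\le x(v)$.
Both $x(v)-x(c)$ and $\ell(v)-\ell(c)$ lie in $[0,r]$, so $|y(v)-y(c)|\le r$ and $c$ covers $v$.
It covers no vertex $v'$ with $x(v')>x(v)+r$.
The same argument applies with $x$ and $y$ exchanged.
\end{proof}

\begin{lemma}\label{lem:step}
If row $s-r$ or row $s+r+1$ is active, then any close vertices $v,v'$ with $\ell(v)\le s<\ell(v')$ are separated.
\end{lemma}

\begin{proof}
The levels of close vertices differ by at most $2r$.
Hence $v$ is within $r$ levels of row $s-r$, while $v'$ is not.
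Likewise $v'$ is within $r$ levels of row $s+r+1$, while $v$ is not.
\end{proof}

\begin{lemma}\label{lem:row}
If any two adjacent vertices of a row are separated, then so are any two close vertices of that row.
\end{lemma}

\begin{proof}
Let $v,v'$ be close vertices of the row with $x(v)<x(v')$, and let $c$ separate $v$ from $w=v+(1,-1)$.
If $c$ covers $v$, then its interval in the row ends at $v$ and misses $v'$.
Otherwise the interval starts at $w$.
It has at least $r+1$ vertices, so it contains $v'$.
\end{proof}

\begin{lemma}\label{lem:band}
Suppose that $C$ is invariant under translation by $(N,-N)$.
Let $s\le s'$, and let $C'$ be the set of codewords with level in $[s'-r,s]\cup[s',s+r]$.
If the $x$-coordinates of $C'$ meet every residue class modulo $N$, and so do the $y$-coordinates, then any two close vertices with levels in $[s,s']$ are separated.
\end{lemma}

\begin{proof}
Let $v,v'$ be such vertices.
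By symmetry, assume that $x(v)<x(v')$.
Take $c\in C'$ with $x(c)\equiv x(v)-r\pmod N$.

If $\ell(c)\in[s'-r,s]$, translate $c$ along its row so that $x(c)=x(v)-r$.
Then $\ell(v)-\ell(c)\in[0,r]$ and $y(v)-y(c)\in[-r,0]$, so $c$ covers $v$.
It does not cover $v'$, since $x(v')-x(c)>r$.

If $\ell(c)\in[s',s+r]$, translate $c$ so that $x(c)=x(v)+r+1$.
Then $c$ does not cover $v$.
Both $x(c)-x(v')$ and $\ell(c)-\ell(v')$ lie in $[0,r]$, so $c$ covers $v'$.
\end{proof}

\section{Charge Assignment and the Lower Bound}\label{sec:charge}

Let $C$ be an $r$-identifying code that is invariant under translation by $(k,-k)$.
Let $c_j$ be the number of codewords among $k$ consecutive vertices of row $j$, and put
\[
S_\ell=\sum_{j=\ell-r}^{\ell+r}c_j .
\]
The argument uses only the following two facts.

\begin{lemma}\label{lem:count}
For every $\ell$, we have $S_\ell\ge k/2$.
If $S_\ell<k$, then $c_{\ell-r}+c_{\ell+r+1}\ge1$.
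\end{lemma}

\begin{proof}
We count codewords and edges modulo the translation.
Row $\ell$ has $k$ edges, and the ends of each edge must be separated.
Only $S_\ell$ codewords reach the row, and each separates the ends of at most two of its edges.
Hence $2S_\ell\ge k$.

Now suppose that $c_{\ell-r}=c_{\ell+r+1}=0$.
The edges between rows $\ell$ and $\ell+1$ form a zigzag path ordered by position, and there are $2k$ of them modulo the translation.
The codewords that reach this path have levels in $[\ell-r+1,\ell+r]$, so there are $S_\ell$ of them.
By \eqref{eq:ball}, the ball around each of them meets the path in a subpath.
Each therefore separates the ends of at most two of these edges, and $2S_\ell\ge 2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}(a)]
Put $\alpha=k/(N+k/2)$.
The assumption $k\le2N/3$ gives $\alpha\le\frac12$.

Fix a row $s$.
Let $\ell_0=s+r$, and define
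\[
\ell_{i+1}=\begin{cases}\ell_i+1&\text{if }S_{\ell_i}<k,\\ \ell_i+N&\text{if }S_{\ell_i}\ge k.\end{cases}
\]
Let \emph{block} $i$ consist of the rows $\ell_i-r,\dots,\ell_{i+1}-r-1$.
The blocks partition the rows from $s$ upward.
Give each block the sum of $c_j$ over its rows as initial charge.
There is one discharging rule: block $i$ sends $\alpha S_{\ell_i}$ to block $i-1$.
The charge sent by block $0$ is discarded.

We claim that every block ends with at least $\alpha$ per row.
Write $\ell=\ell_i$.
If $S_\ell<k$, then the block has one row, and by Lemma~\ref{lem:count} its final charge is
\[
c_{\ell-r}+\alpha(S_{\ell+1}-S_\ell)=(1-\alpha)c_{\ell-r}+\alpha c_{\ell+r+1}\ge\alpha .
\]
If $S_\ell\ge k$, then the block has $N$ rows and initial charge $S_\ell$.
Its final charge is
\[
(1-\alpha)S_\ell+\alpha S_{\ell+N}\ge(1-\alpha)k+\alpha k/2=\alpha N .
\]

Given $s'\ge s$, sum over the blocks that meet $[s,s']$.
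The charge they receive from the next block is at most $kN$, and their rows above $s'$ hold initial charge at most $kN$.
Therefore
\begin{equation}\label{eq:rows}
\sum_{j=s}^{s'}c_j\ge\alpha(s'-s+1)-2kN\qquad\text{for all }s\le s'.
\end{equation}

Take $v_0$ in row $0$.
For $|j|\le L$, the ball $B_L(v_0)$ has $2L+1-|j|$ vertices in row $j$.
These include at least $c_j(2L+1-|j|)/k-k$ codewords.
On $[-L,L]$, the function $j\mapsto 2L+1-|j|$ is a sum of $2L+1$ indicator functions of intervals: $L+1$ copies of $[-L,L]$, and $[-i,i]$ for $0\le i<L$.
Applying \eqref{eq:rows} to each interval gives $|C\cap B_L(v_0)|\ge\frac{\alpha}{k}|B_L(v_0)|-O(L)$.
Hence $\delta(C)\ge\alpha/k=1/(N+k/2)$.
\end{proof}

The proof suggests what a code near equality should look like.
The sum $S_\ell$ should rest at $k$, fall by one per row until it reaches $k/2$, and then climb back by one per row.
At the bottom, each edge of the row is cut by exactly one ball.
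We now place the codewords so that this happens, up to rounding.

\section{The Code}\label{sec:code}

Fix an odd integer $n=2m+1\ge3$ such that the real number
\[
u=\frac{N}{2n}
\]
is at least $1$.
Theorem~\ref{thm:main} uses $n=3$, where $u$ is about $r/3$.
Define the integers
\[
p=\lfloor u\rfloor,\qquad a=\lfloor p+(m-1)u\rfloor,\qquad b=r+1-a,\qquad P=N+p .
\]
Since $r+\frac12=(2m+1)u$, we have
\begin{equation}\label{eq:params}
1\le p\le a\le p+(m-1)u\le mu,\qquad b\ge(m+1)u,\qquad b-a\ge u\ge p .
\end{equation}

For $s\in\Z$, let $\rho_s$ be the unique integer with $\rho_s\equiv s\pmod 2$ and $|\rho_s-2us|<1$.
Such an integer could fail to exist only if $2us=sN/n$ were an integer of the parity opposite to $s$.
That is impossible because $N$ and $n$ are odd.
The sequence $\rho_s$ is strictly increasing, and the set $R=\{\rho_s:s\in\Z\}$ satisfies $R=-R=R+N$.

The code is
\begin{equation}\label{eq:code}
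C=\bigl\{v:\ a\le|\ell(v)-iP|\le b\ \text{ and }\ z(v)-iP\in R\ \text{ for some }i\in\Z\bigr\}.
\end{equation}
The intervals $iP\pm[a,b]$ are disjoint, because $a\ge1$ and $P-2b=2a+p-1>0$.
We call $i$ the \emph{index} of a row whose level lies in $iP\pm[a,b]$.
The code is invariant under translation by $(N,-N)$, under translation by $(P,0)$, and under the map $v\mapsto-v$.

In a row of index $i$, the codewords have positions $iP+\rho_s$, where $s$ runs over one parity class.
So the row has $n$ codewords in every $N$ consecutive vertices.
Consecutive codewords are at distance $(\rho_{s+2}-\rho_s)/2<2u+1$.
Since $2u\le N/3\le r$,
\begin{equation}\label{eq:gap}
\text{consecutive codewords in a row are at distance at most }r .
\end{equation}
In particular, every row with level in $iP\pm[a,b]$ is active.
There are $2(b-a+1)$ such rows in every $P$ consecutive rows, so
\begin{equation}\label{eq:density}
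\delta(C)=\frac{2(b-a+1)}{P}\cdot\frac nN=\frac{r+2-2a}{uP}.
\end{equation}

Call a set $T\subseteq\Z$ \emph{spanning} if $R+T=\Z$.
Adding $N$ to an element of $T$ does not change $R+T$.
The next lemma lets us ignore the rounding in the definition of $R$.

\begin{lemma}\label{lem:span}
Let $I_1,\dots,I_q$ be closed real intervals with integer endpoints.
If their translates by multiples of $2u$ cover $\R$, then the set of integers in $I_1\cup\dots\cup I_q$ is spanning.
\end{lemma}

\begin{proof}
Given $w\in\Z$, choose $s$ and $j$ with $w-2us\in I_j$.
The integer $w-\rho_s$ is at distance less than $1$ from $I_j$, so it lies in $I_j$.
\end{proof}

\begin{lemma}\label{lem:cuts}
Fix a level $\ell$.
Let $T_\ell$ be the set of all numbers $ip\pm|\ell-j|$, where $j$ is an active row with $|\ell-j|\le r$ and $i$ is its index.
If $T_\ell$ is spanning, then any two close vertices of row $\ell$ are separated.
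\end{lemma}

\begin{proof}
Two adjacent vertices of row $\ell$ have positions $w-1$ and $w+1$, where $w\not\equiv\ell\pmod2$.
By hypothesis $w\in R+ip+\varepsilon t$, where $\varepsilon=\pm1$ and $t=|\ell-j|\le r$ for some active row $j$ of index $i$.
Put $z_0=w+\varepsilon(N-t)$.
Then $z_0\equiv\ell+t\equiv j\pmod2$.
Also $z_0-iP\in R$, since $P\equiv p\pmod N$.
So the vertex with level $j$ and position $z_0$ is a codeword.
The positions $w\pm1$ differ from $z_0$ by $2r-t$ and $2r-t+2$ in some order, so this codeword separates the two vertices by \eqref{eq:ball}.
Now apply Lemma~\ref{lem:row}.
\end{proof}

\begin{theorem}\label{thm:code}
The set $C$ in \eqref{eq:code} is an $r$-identifying code.
\end{theorem}

\begin{proof}
The levels of consecutive active rows differ by $1$, by $2a$, or by $2a+p-1$.
By \eqref{eq:params}, each of these is at most $r$.
By Lemma~\ref{lem:far}, every vertex is covered, and it remains to separate close vertices.

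Apply Lemma~\ref{lem:step}.
The active rows in $[-b,-a]$ separate close vertices on opposite sides of the step from $s$ to $s+1$, for all $s\in[a-1,b-1]$.
The active rows in $[P-b,P-a]$ do the same for all $s\in[a+p-1,b+p-1]$.
Since $p\le b-a$, these two ranges together contain every $s\in[a-1,b+p-1]$.
The symmetries of $C$ give the same conclusion for the images of these steps under $\ell\mapsto-\ell$ and $\ell\mapsto\ell+P$.
Note that $P-(b+p)=r+a$.
Up to these symmetries, a close pair that is not yet separated therefore falls into one of four cases:
\begin{enumerate}
\item both levels lie in $[1-a,\,a-1]$;
\item both vertices lie in one row $\ell$, with $a\le\ell\le b-1$;
\item both vertices lie in one row $\ell$, with $b\le\ell\le b+p-1$;
\item both levels lie in $[b+p,\,r+a]$.
\end{enumerate}

In Cases 1 and 4 we use Lemma~\ref{lem:band}.
Recall that $2x=\ell+z$, that $2y=\ell-z$, and that $N$ is odd.
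The positions of the codewords in an active row of index $i$ realize every residue of $ip+R$ modulo $N$.
So the codewords of a family of active rows meet all $x$-residues if the numbers $j+ip$ form a spanning set, where $j$ is the level of the row and $i$ is its index.
They meet all $y$-residues if the numbers $j-ip$ form a spanning set.

\medskip\noindent\emph{Case 1.}
Here $s=1-a$ and $s'=a-1$.
Since $s+r=b$ and $s'-r=-b$, Lemma~\ref{lem:band} allows the rows in $[a,b]\cup[-b,-a]$, all of index $0$.
By \eqref{eq:params},
\[
[a,b]\supseteq[mu,(m+1)u]\qquad\text{and}\qquad[-b,-a]+2mu\supseteq[(m-1)u,mu].
\]
Together these contain an interval of length $2u$.
By Lemma~\ref{lem:span}, the integers in $[a,b]\cup[-b,-a]$ form a spanning set.
This handles both coordinates.

\medskip\noindent\emph{Case 2.}
We use Lemma~\ref{lem:cuts}.
The active rows in $[a,\ell]$ put the integers of $[a-\ell,\ell-a]$ into $T_\ell$.
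The rows in $[\ell-r,-a]$ are active, since $\ell-r\ge a-r=1-b$, and there is at least one, since $\ell+a\le r$.
They contribute $\pm t$ for $\ell+a\le t\le r$.
After adding $N$ to the negative values, these are exactly the integers of $[\ell+a,N-\ell-a]$.
Subtracting $2mu$ from this interval gives
\[
[\,\ell+a-2mu,\ (2m+2)u-\ell-a\,].
\]
Since $a\le mu$, the left endpoint is at most $\ell-a$, and the right endpoint is at least $2u+a-\ell$.
So this interval and $[a-\ell,\ell-a]$ together contain $[a-\ell,\,a-\ell+2u]$.
By Lemma~\ref{lem:span}, the set $T_\ell$ is spanning.

\medskip\noindent\emph{Case 3.}
All rows in $[a,b]$ are within $r$ levels of row $\ell$, since $\ell-a\le r+p-2a\le r$.
They put the integers of $\pm[\ell-b,\ell-a]$ into $T_\ell$.
As $\ell-a\ge b-a\ge u$, these two intervals contain all of $[-u,u]$ outside $[b-\ell,\ell-b]$.

Next consider the rows in $[P-b,\ell+r]$.
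There is at least one, since $P-b=r+p+a\le r+b$.
They are active with index $1$, since $\ell+r<P-a$.
They contribute $p\pm t$ for $r+p+a-\ell\le t\le r$.
After adding $N$ to the values $p-t$, these are exactly the integers of $[r+2p+a-\ell,\ b+\ell]$.
Subtracting $(2m+2)u$ from this interval gives
\[
[\,r+2p+a-\ell-(2m+2)u,\ \ b+\ell-(2m+2)u\,].
\]
The right endpoint is at least $\ell-b$, because $b\ge(m+1)u$.
The left endpoint is at most $b-\ell$, because $r+2p+a-b=2(a+p)-1\le(2m+2)u$.
Thus $[-u,u]$ is covered, and $T_\ell$ is spanning by Lemma~\ref{lem:span}.
Lemma~\ref{lem:cuts} finishes this case.

\medskip\noindent\emph{Case 4.}
Here $s=b+p$ and $s'=r+a$.
Since $s'-r=a$, Lemma~\ref{lem:band} allows the rows in $[a,b]$, which have index $0$.
Since $s'\le P-b$ and $s+r=P-a$, it also allows the rows in $[P-b,P-a]$, which have index $1$.

Modulo $N$, the numbers $j-ip$ for these rows are the integers of $[a,b]\cup[-b,-a]$.
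They form a spanning set by Case 1.

Modulo $N$, the numbers $j+ip$ are the integers of $[a,b]\cup[2p-b,2p-a]$.
Add $(2m-2)u$ to the second interval.
Its right endpoint becomes at least $a$, because $a\le p+(m-1)u$.
Its left endpoint becomes at most $2mu-b\le b-2u$.
The two intervals then contain $[b-2u,b]$, so this set is spanning too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n=3$.
For $r\ge3$ we have $u=N/6\ge1$ and $a=p=\lfloor r/3\rfloor\ge(r-2)/3$.
Hence $r+2-2a\le(r+10)/3$ and $P\ge(7r+1)/3$.
Substituting these bounds in \eqref{eq:density} gives the stated density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}(b)]
Take $n=N/k$, which is odd and at least $3$.
Then $u=k/2\ge1$ and $R=k\Z$, so $C$ is invariant under translation by $(k,-k)$.
Since $a>mu-2$, we have $r+2-2a<u+\frac{11}2$.
Also $P>N+u-1$.
Now \eqref{eq:density} gives $\delta(C)<(1+11/k)/(N+k/2-1)$.
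\end{proof}

\section{Variations}\label{sec:variations}

The variations on identifying codes treated in~\cite{stolee} all have versions of radius $r$.
Write $I(v)=B_r(v)\cap C$ and $I^\circ(v)=I(v)\setminus\{v\}$.
\begin{itemize}
\item $C$ is \emph{$r$-locating-dominating} if the sets $I(v)$ for $v\notin C$ are nonempty and distinct.
\item $C$ is \emph{open $r$-locating-dominating} if the sets $I^\circ(v)$ are nonempty and distinct.
\item $C$ is \emph{strongly $r$-identifying} if the sets $I^\circ(v)$ are nonempty and the families $\{I(v),I^\circ(v)\}$ are pairwise disjoint.
\end{itemize}

\begin{theorem}
The code \eqref{eq:code} has all three properties.
Hence the bound of Theorem~\ref{thm:main} holds for each of these variations.
\end{theorem}

\begin{proof}
The sets $I^\circ(v)$ are nonempty, by Theorem~\ref{thm:code} when $v\notin C$ and by \eqref{eq:gap} when $v\in C$.
It suffices to show that distinct vertices $v,v'$ are separated by a codeword other than $v$ and $v'$.

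Take a separating codeword, and suppose that it is $v$.
Then one of the coordinates $x$, $y$, $\ell$ differs by more than $r$ between $v$ and $v'$.
Consider the two codewords next to $v$ in its row.
Both cover $v$ by \eqref{eq:gap}, and both have the level of $v$.
One has larger $x$ and smaller $y$ than $v$, and the other has smaller $x$ and larger $y$.
So one of them is at least as far from $v'$ as $v$ is in the chosen coordinate.
That codeword covers $v$ but not $v'$, and it is distinct from both.
\end{proof}

\section{Conclusions and Future Work}

For large $r$, the minimum density of an $r$-identifying code in the triangular grid lies between $(\frac13-o(1))/r$ and $(\frac37+o(1))/r$.
When a period $k$ is prescribed, where $k$ is a large proper divisor of $2r+1$, the minimum is asymptotic to $1/(2r+1+k/2)$.
Within this family, longer periods give sparser codes, and the longest one gives $\frac37$.

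The main question left open is whether $\frac37$ is the optimal constant for all codes.
A natural first case is a period $k$ between $2r/3$ and $r+1$.
There Theorem~\ref{thm:period}(a) allows constants down to $\frac25$, but we have no code that improves on $\frac37$.

For codes with no period, the obstacle is Lemma~\ref{lem:count}.
A horizontal line may then be drawn along only part of its length, and totals over whole rows lose too much information.
A discharging argument for the general problem would have to record where the gaps in the three families of lines lie.
The same difficulty arises in the square grid, where it is unknown whether the constant $\frac25$ of~\cite{hl} is optimal.

\end{document}
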